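\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{A sharp law for the enlargement of band gaps by absorption in periodic layered structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest amount by which absorption can widen a photonic band gap of a periodic layered structure is determined. For $M$ layers per period and loss angles up to $\theta$, the logarithm of the ratio of the gap edges can grow by $(\theta/\pi)\ln M+\frac12\ln\sec\theta+O(\theta)$, and by no more. In particular, arbitrarily weak absorption can turn an arbitrarily narrow gap into one that spans any number of octaves.
\end{abstract}

\section{Introduction}

Photonic crystals owe most of their uses to band gaps, the frequency ranges in which a periodic dielectric supports no propagating mode \cite{By,Y}. Gaps are usually designed with a real dielectric constant, although every material absorbs. Absorption moves the Bloch frequencies at real momentum into the lower half-plane \cite{TMC}, and a gap is then an interval avoided by their real parts. One would like to know how far such a gap can differ from the one computed without absorption.

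The available answers are mostly perturbative or numerical. Weak absorption was treated in Ref.~\cite{KH}. Moroz, Tip and Combes \cite{MTC} computed the complex bands of a bilayer with real dielectric constants $1$ and $12$. They found a negligible effect for loss tangents below $0.1$, and an enlargement of the relative gap width by up to $50\%$ under strong absorption. Later work covers two-dimensional Drude crystals \cite{LTM} and the complementary picture of real frequency and complex momentum \cite{AD}. Recently Xu, Cui and Raman \cite{XCR} showed that loss alone opens a gap in a bilayer, with a width quadratic in the loss.

On the rigorous side, general perturbation theory limits how much a gap can \emph{shrink} \cite{CT}. For motion in the other direction, the closest result is Kahan's theorem that a non-Hermitian perturbation $B$ of an $n\times n$ Hermitian matrix moves the eigenvalues by $O(\|B\|\ln n)$, and that the logarithm is needed \cite{Ka} (see also \cite{Sch}). That theorem does not settle the present question. A crystal has infinitely many bands, and its absorption is a local function of position, whereas Kahan's examples are full matrices.

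Here we determine the largest possible enlargement. Let $L=\ln(\omega_+/\omega_-)$ for a gap with edges $\omega_\pm$, and let $L^0$ be the same quantity with $\Im\varepsilon$ set to zero. Over all gaps of all crystals with $M\ge2$ layers per period and $0\le\arg\varepsilon\le\theta<\pi/2$,
\begin{equation}
\sup\,(L-L^0)=\frac{\theta}{\pi}\ln M+\frac12\ln\sec\theta+O(\theta),
\label{law}
\end{equation}
where the error term is uniform in $M$ and $\theta$. The crystals that attain (\ref{law}) have a high dielectric contrast. We also show that an enlargement of order $\theta\ln M$ occurs at arbitrarily low contrast.

\section{Theory}

The period $a$ consists of $M$ homogeneous layers with thicknesses $d_l$ and frequency-independent dielectric constants $\varepsilon_l\ne0$, where
\[
0\le\arg\varepsilon_l\le\theta,\qquad 0<\theta<\pi/2 .
\]
Thus $\tan\theta$ bounds the loss tangent. Neighbouring layers may be equal. The \emph{lossless} crystal has the dielectric function $\Re\varepsilon$. With the speed of light set to one, Bloch modes at normal incidence solve
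\begin{equation}
\psi''+\omega^2\varepsilon(x)\psi=0,\qquad \psi(x+a)=e^{ika}\psi(x),\qquad k\ \mbox{real}.
\label{helm}
\end{equation}
The eigenvalues $\omega^2$, counted with multiplicity, are the roots of $\Delta=\cos ka$. Here $\Delta$ is half the trace of the transfer matrix of one period, an entire function of $\omega^2$ of order $1/2$. Since $\int|\psi'|^2=\omega^2\int\varepsilon|\psi|^2$, the nonzero eigenfrequencies can be taken with $-\theta/2\le\arg\omega\le0$.

We label the eigenfrequencies by increasing real part and define the width of the $N$th gap by
\[
L_N=\max\left\{0,\ \ln\frac{\min_k\Re\omega_{N+1}(k)}{\max_k\Re\omega_N(k)}\right\}.
\]
The gap-to-midgap ratio used in Ref.~\cite{MTC} is $g_w=2\tanh(L_N/2)$. We write $L_N^0$ for the width in the lossless crystal. Throughout, $C$, $c$ and the constants implied by $O(\cdot)$ are absolute. The constants $C$ and $c$ are positive and may change from line to line.

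Put $\beta=\theta/2<\pi/4$ and write
\[
\varepsilon=e^{i\beta}\rho\,U,\qquad \rho=|\varepsilon|,\qquad U=e^{i\varphi},\qquad |\varphi|\le\beta .
\]
Let $\widetilde L_N$ be defined like $L_N$, but with $|\omega|$ in place of $\Re\omega$, also in the labelling. Let $L_N^\rho$ be the width for the real dielectric function $\rho$. We have $|\omega|\cos\beta\le\Re\omega\le|\omega|$ and $\rho\cos\theta\le\Re\varepsilon\le\rho$. The first pair of inequalities, and the min--max principle applied to the second, give
\begin{equation}
|L_N-\widetilde L_N|\le\ln\sec\beta,\qquad |L_N^0-L_N^\rho|\le\tfrac12\ln\sec\theta .
\label{compare}
\end{equation}

It remains to compare $\widetilde L_N$ with $L_N^\rho$. By symmetry and continuity in $k$ it suffices to consider $0<ka\le\pi$. Let $A=-\rho^{-1}d^2/dx^2$ with Bloch boundary conditions, a positive self-adjoint operator in $L^2([0,a],\rho\,dx)$. In the variable
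\[
z=e^{i\beta}\omega^2=e^s,\qquad s=t+iy,
\]
Eq.~(\ref{helm}) reads $A\psi=zU\psi$. Its eigenvalues $z_j$ lie in the sector $|\arg z|\le\beta$ and are the zeros of $D(z)=\Delta-\cos ka$. We set $t_j=\ln|z_j|$.

The first lemma is a multiplicative variant of known gap stability estimates \cite{CT}.

\begin{lemma}\label{survive}
Define $b>0$ by $\cosh b=\sec\beta$, so that $b\le C\beta$. If $A$ has no eigenvalue in $[re^{-b},re^b]$, then no $z_j$ has modulus $r$, and the number of $z_j$ with $|z_j|<r$ equals the number of eigenvalues of $A$ below $r$.
\end{lemma}

\begin{proof}
Suppose that $A\psi=ze^{i\sigma\varphi}\psi$ with $0\le\sigma\le1$, $|z|=r$ and $\|\psi\|=1$. Then $\|A\psi\|=r$ and $\langle A\psi,\psi\rangle=r|\langle e^{i\sigma\varphi}\psi,\psi\rangle|\ge r\cos\beta$. The spectral theorem gives
\[
0<\langle(A-re^{-b})\psi,(A-re^b)\psi\rangle=2r^2-2r\cosh b\,\langle A\psi,\psi\rangle\le0,
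\]
which is absurd. No eigenvalue therefore crosses the circle $|z|=r$ as $\sigma$ goes from $0$ to $1$.
\end{proof}

For the converse direction we assume that the absorptive crystal has a gap:
\begin{equation}
\mbox{no $t_j$ lies in the interval }(t_-,t_+).
\label{gap}
\end{equation}
The next two lemmas use function theory in the manner of Markus and Matsaev \cite{MM}. The first shows that near a wide gap the number of eigenvalues is limited by the number of layers, however thick they are.

\begin{lemma}\label{count}
There is an absolute constant $C_0$ such that, if (\ref{gap}) holds with $t_+-t_-\ge C_0\beta$, then for all real $t$
\[
\#\{j:|t_j-t|\le\beta\}\le CM\bigl(1+e^{(t-t_+)/2}\bigr).
\]
\end{lemma}

\begin{proof}
By Hadamard's factorization, $\Gamma(z):=zD'(z)/D(z)=\sum_j z/(z-z_j)$. Put $T=\sum_l d_l\rho_l^{1/2}e^{i\varphi_l/2}$. We first show that
\begin{equation}
\Gamma(e^s)=-\tfrac i2\,Te^{s/2}+O(M/\beta),\qquad 2\beta\le y\le2\pi-2\beta .
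\label{outside}
\end{equation}

Let $\beta<y<2\pi-\beta$ and $\kappa_l=e^{s/2}\rho_l^{1/2}e^{i\varphi_l/2}$, so that $\Im\kappa_l>0$. A vector $v\in\mathbb C^M$ of interface values determines a continuous Bloch function $\psi$ that solves the wave equation inside each layer. Define the matrix $\Lambda$ by
\[
v^*\Lambda v=\int_0^a\bigl(|\psi'|^2-z\rho U|\psi|^2\bigr)dx .
\]
This matrix is cyclic tridiagonal. Layer $l$ contributes $\kappa_l\cot\kappa_ld_l$ to two diagonal entries and $-\kappa_l/\sin\kappa_ld_l$ to two off-diagonal entries, with phases $e^{\pm ika}$ in the corners. The discriminant formula for periodic Jacobi matrices \cite[Ch.~7]{Te} gives
\[
2D=\det\Lambda\ \prod_l\frac{\sin\kappa_ld_l}{\kappa_l}.
\]
For $v\ne0$ the number $v^*\Lambda v$ cannot lie in $(-\infty,0]$, since that would force $|\arg z|\le\beta$. Hence $\operatorname{tr}\ln\Lambda$, with the principal logarithm, is analytic in the strip $\beta<y<2\pi-\beta$, and its imaginary part is at most $\pi M$ in modulus. Its $s$-derivative is therefore $O(M/\beta)$ in the range of (\ref{outside}).

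The logarithmic $s$-derivative of the $l$th factor is $(\zeta\cot\zeta-1)/2$, where $\zeta=\kappa_ld_l$. In the same range $\beta/2\le\arg\zeta\le\pi-\beta/2$, so
\[
|\zeta\cot\zeta+i\zeta|\le\frac{2|\zeta|}{e^{2\Im\zeta}-1}\le\frac1{\sin(\beta/2)} .
\]
This proves (\ref{outside}).

Next let $r=e^t$ and $w=re^{2i\beta}$. For every $j$,
\[
\Im\bigl[e^{-3i\beta/2}(w-z_j)\bigr]\ge(r+|z_j|)\sin(\beta/2).
\]
Taking the imaginary part of $e^{3i\beta/2}\Gamma(w)/w$ and using (\ref{outside}), we get
\begin{equation}
\beta\sum_j\frac{r(r+|z_j|)}{|w-z_j|^2}\le C|\Gamma(w)|\le C\bigl(|T|e^{t/2}+M/\beta\bigr).
\label{lorentz}
\end{equation}
If $|t_j-t|\le\beta$, then $|w-z_j|\le C\beta r$. The number of such $j$ is thus at most $C(\beta|T|e^{t/2}+M)$, and it remains to prove that
\begin{equation}
\beta|T|e^{t_+/2}\le CM .
\label{thin}
\end{equation}

Let $t_-+\beta\le t\le t_+-\beta$ and $z=re^{iy}$ with $|y|\le2\beta$. Then $|z-z_j|\ge c\beta r$ and $|w-z|\le4\beta r$, so that $|w-z_j|\le C|z-z_j|$. Consequently
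\[
|\Gamma(z)-\Gamma(w)|=\Bigl|\sum_j\frac{z_j(w-z)}{(z-z_j)(w-z_j)}\Bigr|\le C\beta\sum_j\frac{r|z_j|}{|w-z_j|^2}.
\]
By (\ref{outside}) and (\ref{lorentz}), the analytic function $g(s)=e^{-s/2}\Gamma(e^s)$ satisfies $|g|\le C(|T|+Me^{-t/2}/\beta)$ for these $t$ and all $y$.

Take $K\ge4$, $C_0=2(K+1)$ and $t_0=t_+-(K+1)\beta$. Equation (\ref{outside}) gives
\[
g(t_0\pm2i\beta)=\mp iT/2+O(Me^{-t_0/2}/\beta).
\]
We bound the difference of these two values by Cauchy's estimate for $g'$ in the disc $|s-t_0|\le K\beta$, and obtain
\[
|T|\le(C/K)\,|T|+Ce^{K}Me^{-t_0/2}/\beta .
\]
A sufficiently large absolute $K$ yields (\ref{thin}).
\end{proof}

\begin{lemma}\label{converse}
There is an absolute constant $C_1$ such that, if (\ref{gap}) holds, then $A$ has no eigenvalue $e^t$ with
\[
t_-+h<t<t_+-h,\qquad h=\frac{2\beta}{\pi}\ln M+C_1\beta .
\]
\end{lemma}

\begin{proof}
We take $C_1\ge C_0$, so that either there is nothing to prove or Lemma~\ref{count} applies. We may also assume $|\varphi|<\beta$, by increasing $\beta$ slightly and passing to the limit at the end. Put
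\[
B(s)=e^{-s}A-U,\qquad R(s)=B(s)^{-1},\qquad f(s)=\langle R(s)\xi,\xi\rangle,
\]
where $\xi$ is any unit vector. For real $\alpha$,
\begin{equation}
-\Im\,e^{i\alpha}\langle B\psi,\psi\rangle=e^{-t}\sin(y-\alpha)\langle A\psi,\psi\rangle+\langle\sin(\alpha+\varphi)\psi,\psi\rangle .
\label{range}
\end{equation}
The choice $\alpha=(y+\beta)/2$, and its mirror image for $y<0$, give
\begin{equation}
|f(s)|\le\|R(s)\|\le\frac{C}{|y|-\beta},\qquad\beta<|y|\le\pi .
\label{ext}
\end{equation}

The choice $\alpha=\beta$ shows that, in the half-plane $\beta\le\arg z\le\beta+\pi$, the function $f$ is bounded and $\Im(e^{-i\beta}f)\ge0$. There $|f|^{1/2}\le\sqrt2\,\Re(-ie^{-i\beta}f)^{1/2}$, and the right side is bounded and harmonic. The Poisson integral of $|f|^{1/2}$ over the boundary line is therefore at most $\sqrt2\,|f|^{1/2}$ at every interior point. (This is Kolmogorov's argument.)

Let $m_s$ be the harmonic measure of the sector $|\arg z|<\beta$ at $z=e^s$. On the ray $\arg z=\beta$ it is dominated by the harmonic measure of the half-plane $\beta-\pi<\arg z<\beta$. The latter equals the harmonic measure of the opposite half-plane at the mirror point $e^{t+i(2\beta-y)}$, where (\ref{ext}) applies. Treating the other ray in the same way, we find
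\begin{equation}
\int|f|^{1/2}\,dm_s\le C(\beta-|y|)^{-1/2},\qquad|y|<\beta .
\label{kolm}
\end{equation}

By variation of constants, $fD$ is an entire function of $z$ of order at most $1/2$. The minimum modulus theorem \cite[Ch.~VIII]{Ti} then gives $\ln|f|\le r^{3/4}$ on arbitrarily large circles $|z|=r$. In the sector cut off at radius $r$, the harmonic measure of the arc, seen from a fixed point, is at most a constant times $r^{-\pi/2\beta}\le r^{-2}$. The arc thus drops out of the Poisson--Jensen formula as $r\to\infty$. The Green function of the sector with pole $z_j$ is at most $\ln\coth(\pi|t-t_j|/4\beta)$, and so
\begin{equation}
\ln|f(s)|\le\int\ln|f|\,dm_s+\sum_j\ln\coth\frac{\pi|t-t_j|}{4\beta}.
\label{pj}
\end{equation}

Let $h_0=(2\beta/\pi)\ln M+\beta$ and $t_-+h_0\le t\le t_+-h_0$. We group the $t_j$ into intervals of length $\beta$ on either side of the gap. By Lemma~\ref{count}, the sum in (\ref{pj}) is at most
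\[
C\sum_{n\ge0}Me^{n\beta/2}\,e^{-\pi(h_0+n\beta)/2\beta}\le C .
\]
From (\ref{ext}), (\ref{kolm}), (\ref{pj}) and the concavity of the logarithm, $|f|\le C/\bigl||y|-\beta\bigr|$ for these $t$ and all $|y|\le\pi$.

The function $\ln|f|$ is subharmonic for $t_-<t<t_+$ and $2\pi$-periodic in $y$. Averaging it over discs of radius $\beta$ gives $|f|\le C/\beta$ for all $y$, once $t$ is at distance $h_0+\beta$ from $t_\pm$. Since $\xi$ is arbitrary, $\|R\|\le C/\beta$ there as well. At distance $h_0+(K+1)\beta$ from $t_\pm$, Cauchy's estimate gives
\[
\|R'(t)\|\le\frac{C}{K\beta^2}.
\]

Suppose that $A\xi=e^t\xi$ at such a point, with $\|\xi\|=1$. Then $B\xi=(1-U)\xi$ and $B^*\xi=(1-U^*)\xi$ have norms at most $\beta$. Since $R'=Re^{-t}AR$,
\[
1=\langle e^{-t}A\xi,\xi\rangle=\langle R'B\xi,B^*\xi\rangle\le\beta^2\|R'\|\le C/K .
\]
This is false for a sufficiently large absolute $K$.
\end{proof}

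We now turn to the structures that make these estimates sharp. Write $\lambda=\omega^2$. A \emph{sheet} of mass $m$ is the limit of a layer with $d\to0$ and $\varepsilon d=m$. Across it $\psi'$ jumps by $-\lambda m\psi$. A \emph{string} is a finite row of sheets with a link of $\varepsilon=0$ between neighbours and at each end.

We use Stieltjes' theorem \cite[Supplement II]{GK} in the following form. Every function
\begin{equation}
Z(\lambda)=\frac12-\sum_{j=1}^n\frac{w_j\lambda}{p_j-\lambda},\qquad w_j>0,\quad0<p_1<\dots<p_n,
\label{stieltjes}
\end{equation}
equals $-\psi'(0)/\psi(0)$ for a string on an interval $[0,\ell]$ with $n$ positive masses and the boundary condition $\psi(\ell)=0$. The $p_j$ are the eigenvalues of this string when it is clamped at both ends.

The next lemma merges all eigenvalues of an absorptive string into one. Degeneracies of maximal order are known for other chain models \cite{AT,Zn}. What matters here is that the loss angle stays fixed while the lossless spectrum spreads.

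\begin{lemma}\label{string}
For every $n\ge2$ there is a string with $n$ positive masses and $n$ masses of argument $\theta$ which, clamped at both ends, has the single eigenvalue $\lambda=e^{-i\beta}$ with multiplicity $2n$. The eigenvalues $\mu_1<\dots<\mu_{2n}$ of its lossless version satisfy
\begin{equation}
\frac12\ln\frac{\mu_{2n}}{\mu_1}>\frac\theta\pi\ln\frac n5+\frac12\ln\sec\theta .
\label{spread}
\end{equation}
Any given interval of $(0,\infty)$ contains some $\mu_i$ once $n$ is large enough.
\end{lemma}

\begin{proof}
Join the string of (\ref{stieltjes}) at $x=0$ to its mirror image, and multiply the masses of one half by $e^{i\theta}$. Put $q=e^{i\beta}$, $z=q\lambda$ and $Q(\lambda)=\prod_j(1-\lambda/p_j)$. The characteristic polynomial of the clamped string is proportional to
\[
Q(z/q)\,Q(zq)\,[Z(z/q)+Z(zq)].
\]
We therefore need $p_j$ and $w_j$ such that
\begin{equation}
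Z(z/q)+Z(zq)=\Phi(z):=\frac{(1-z)^{2n}}{Q(z/q)\,Q(zq)} .
\label{want}
\end{equation}
The rational function $\Phi$ is real for real $z$, bounded at infinity, and equal to $1$ at $z=0$. Its partial fraction expansion has the form (\ref{want}) provided that the numbers
\begin{equation}
w_j=-\frac{(1-p_j/q)^{2n}}{Q(p_j/q^2)\prod_{l\ne j}(1-p_j/p_l)}
\label{weights}
\end{equation}
are positive.

Let $p_j=e^{u_j}$ and, for $0<\gamma<\pi$, let $\alpha_\gamma(u)=\arg(1-e^{u-i\gamma})$. This function increases from $0$ to $\pi-\gamma$. Define
\[
Y(u)=2n\,\alpha_\beta(u)-\sum_l\alpha_{2\beta}(u-u_l).
\]
The phase of (\ref{weights}) is $(-1)^je^{iY(u_j)}$. It is thus enough to solve
\begin{equation}
Y(u_j)=\pi j,\qquad u_1<\dots<u_n .
\label{bethe}
\end{equation}
These are the Bethe equations of an XXZ spin chain with twisted boundary conditions. The variational and Fourier methods used below are borrowed from that subject \cite{YY}.

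The function $\alpha_\gamma-(\pi-\gamma)/2$ is odd. Let $\Theta_\gamma$ be its even primitive, which differs from $(\pi-\gamma)|u|/2$ by a bounded function. The function
\[
V=\sum_j\bigl[2n\Theta_\beta(u_j)-\pi(j-n/2)u_j\bigr]-\sum_{j<l}\Theta_{2\beta}(u_j-u_l)
\]
on $\mathbb R^n$ has $\partial V/\partial u_j=Y(u_j)-\pi j$. Sorting the $u_j$ in increasing order does not increase $V$. For sorted $u_j$, up to a bounded term,
\[
V=\sum_j\bigl[n(\pi-\beta)|u_j|-c_ju_j\bigr],\qquad c_j=\pi\Bigl(j-\frac n2\Bigr)+\Bigl(\frac\pi2-\beta\Bigr)(2j-n-1).
\]
Here $|c_j|\le n(\pi-\beta)-(\pi/2-\beta)$. Hence $V\to\infty$ at infinity, and $V$ has a sorted global minimizer. At the minimizer $Y(u_j)=\pi j$, which also forces the $u_j$ to be distinct. This proves (\ref{bethe}) and (\ref{want}).

To locate the $u_j$, put $\nu(u)=\#\{j:u_j<u\}$ and $X=Y-\pi\nu$. For $u$ different from all $u_j$, the phase of $\Phi(e^u/q)$ is $e^{iX(u)}$. By (\ref{want}) and (\ref{stieltjes}),
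\[
\Im\Phi(e^u/q)=\Im Z(e^u/q^2)>0 .
\]
Thus $\sin X>0$. By (\ref{bethe}), $X$ tends to $\pi$ on the left of each $u_j$ and to $0$ on the right, so $0<X<\pi$ everywhere else. The definition of $Y$ can be written as the convolution equation
\begin{equation}
\pi\nu+\alpha_{2\beta}'*\nu=2n\,\alpha_\beta-X .
\label{conv}
\end{equation}

The positive function $\alpha'_\gamma=\sin\gamma/[2(\cosh u-\cos\gamma)]$ has the Fourier transform $\pi\sinh((\pi-\gamma)\xi)/\sinh\pi\xi$. The operator on the left of (\ref{conv}) therefore has the symbol
\[
\frac{2\pi\sinh((\pi-\beta)\xi)\cosh\beta\xi}{\sinh\pi\xi}.
\]
It maps the function $(4\beta)^{-1}\operatorname{sech}(\pi u/2\beta)$, whose transform is $1/(2\cosh\beta\xi)$, to $\alpha_\beta'$. Its inverse is $\pi^{-1}(1-J*)$, where $J$ has the transform
\[
\frac{\sinh((\pi-2\beta)\xi)}{\sinh((\pi-\beta)\xi)}\cdot\frac1{2\cosh\beta\xi}.
\]
Both factors are transforms of positive functions, the first being a rescaling of the formula for $\alpha'_\gamma$. So $J\ge0$ and $\int J<1/2$. It follows that
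\[
\nu(u)=\frac{2n}\pi\arctan e^{\pi u/\theta}-\frac{X-J*X}{\pi},\qquad -1\le-\frac{X-J*X}\pi\le\frac12 .
\]
Letting $u\to u_j$ from both sides, we obtain
\begin{equation}
j-\frac12\ \le\ \frac{2n}\pi\arctan\bigl(p_j^{\pi/\theta}\bigr)\ \le\ j .
\label{roots}
\end{equation}

In the lossless string the masses of one half are multiplied by $\cos\theta$. Clamping it also at $x=0$ is a positive rank-one change of its stiffness matrix, and gives the eigenvalues $p_j$ and $p_j\sec\theta$. By interlacing,
\[
\mu_1\le p_1,\qquad\mu_{2n}\ge p_{n-1}\sec\theta,
\]
and each interval $[p_j,p_{j+1}]$ contains some $\mu_i$. By (\ref{roots}), both $p_1^{-\pi/\theta}$ and $p_{n-1}^{\pi/\theta}$ are at least $\cot(3\pi/4n)$, which exceeds $n/5$ for $n\ge2$. This gives (\ref{spread}). The last assertion also follows from (\ref{roots}).
\end{proof}

\section{Analytical results}

We begin with the bounds that hold for every structure.

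\begin{theorem}\label{upper}
For every crystal with $M$ layers per period and $0\le\arg\varepsilon\le\theta$, and for every $N$,
\[
-\frac12\ln\sec\theta-C\theta\ \le\ L_N-L_N^0\ \le\ \frac\theta\pi\ln M+\frac12\ln\sec\theta+C\theta .
\]
\end{theorem}

\begin{proof}
Since $|z|=|\omega|^2$, a gap of width $L$ has length $2L$ in the variable $t$. Lemma~\ref{survive} thus gives $\widetilde L_N\ge L_N^\rho-b$.

Conversely, suppose that $\widetilde L_N>h+b$. Let $(t_-,t_+)$ be the corresponding interval, so that (\ref{gap}) holds for all $k$ and exactly $N$ of the $t_j$ lie below it. By Lemma~\ref{converse}, $A$ has no eigenvalue between $e^{t_-+h}$ and $e^{t_+-h}$. Lemma~\ref{survive}, applied at the midpoint, shows that exactly $N$ eigenvalues of $A$ lie below this range. Hence $L_N^\rho\ge\widetilde L_N-h$.

In all cases $-b\le\widetilde L_N-L_N^\rho\le h+b$. The theorem now follows from (\ref{compare}) and $2\beta=\theta$.
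\end{proof}

\begin{theorem}\label{sharp}
Let $0<\theta<\pi/2$ and $\delta>0$.

(a) For every $M\ge20$ there is a crystal with $M$ layers per period, made of vacuum, one lossless dielectric and one absorber with $\arg\varepsilon=\theta$, which has a gap with
\[
L_N^0<\delta,\qquad L_N\ge\frac\theta\pi\ln\frac M{70}+\frac12\ln\sec\theta .
\]

(b) Given $\Omega>1$, for large $M$ this crystal can be chosen so that its $N$th gap contains $[1,\Omega]$, while every gap of the lossless crystal that meets $[1,\Omega]$ has width less than $\delta$.

(c) There is a bilayer of vacuum and an absorber with $\arg\varepsilon=\theta$ for which $L_1-L_1^0>\frac12\ln\sec\theta$.
\end{theorem}

\begin{proof}
Let $n=\lfloor(M-4)/8\rfloor$, so that $n\ge2$ and $n/5>M/70$. Take the string of Lemma~\ref{string}, and a second copy with all masses divided by $\kappa=\mu_{2n}/\mu_1$. Form a period from the two strings, placing a sheet of real mass $W$ in front of each.

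As $W\to\infty$, the polynomial $\Delta/W^2$ tends to $\frac12\lambda^2\chi_1\chi_2$, where $\chi_1$ and $\chi_2$ are the characteristic polynomials of the clamped strings. Uniformly in $k$, the $4n+2$ Bloch eigenvalues therefore tend to
\[
0,\ 0,\qquad e^{-i\beta}\ \ (2n\mbox{ times}),\qquad\kappa e^{-i\beta}\ \ (2n\mbox{ times}).
\]
Those of the lossless structure tend to
\[
0,\ 0,\qquad\mu_1,\dots,\mu_{2n},\qquad\kappa\mu_1,\dots,\kappa\mu_{2n}.
\]
For $N=2n+2$ we get $L_N\to\frac12\ln\kappa$ and $L_N^0\to0$, because $\kappa\mu_1=\mu_{2n}$.

Fix a large $W$. Replace each sheet of mass $m$ by a layer of thickness $\sigma|m|$ with $\varepsilon=e^{i\arg m}/\sigma$, and set $\varepsilon=\sigma$ in the links. As $\sigma\to0$, the discriminants of both the absorptive and the lossless crystal converge locally uniformly in $\lambda$. By Hurwitz's theorem the lowest $4n+2$ eigenvalues converge, uniformly in $k$, and the others tend to infinity.

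The period has $8n+4$ layers, which can be subdivided to give $M$. Rescaling lengths turns the three dielectric constants into $1$, $\sigma^{-2}$ and $\sigma^{-2}e^{i\theta}$. Part (a) follows from (\ref{spread}).

The limiting gap edges are $\cos(\theta/4)<1$ and $\sqrt\kappa\cos(\theta/4)$, and $\kappa\to\infty$ as $n\to\infty$. Together with the last assertion of Lemma~\ref{string}, this gives (b).

For (c), take a vacuum layer of unit thickness and a sheet of mass $We^{i\theta}$, so that
\[
\Delta=\cos\omega-\tfrac12We^{i\theta}\omega\sin\omega .
\]
As $W\to\infty$, we have $\omega_2\to\pi$ and $W\omega_1^2\to2e^{-i\theta}(1-\cos k)$ uniformly in $k$. In the lossless crystal $We^{i\theta}$ is replaced by $W\cos\theta$. Hence $L_1-L_1^0\to\frac12\ln\sec\theta+\ln\sec(\theta/2)$. Finally, thicken the sheet as before.
\end{proof}

Theorems~\ref{upper} and \ref{sharp} prove the law (\ref{law}). For $M<20$ the term $(\theta/\pi)\ln M$ is absorbed in the error, and part (c) suffices.

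The next theorem shows that a logarithmic enlargement does not need a high contrast. It combines two known ideas. A complex modulation with a one-sided Fourier series leaves the spectrum unchanged \cite{Ga,HAL}, and the discriminant of a modulated lattice depends on the modulation phase only through high harmonics \cite{Ch}.

\begin{theorem}\label{weak}
For every sufficiently small $\theta$ there is a crystal with $M\le\theta^{-3}$ layers per period, $0\le\arg\varepsilon\le\theta$ and $|\varepsilon-1|\le C\theta\ln(1/\theta)$, which has a gap with
\[
L_N\ge c\,\theta\ln(1/\theta),\qquad L_N^0\le C\theta .
\]
\end{theorem}

\begin{proof}
Let $\eta=c_0\theta\ln(1/\theta)$, with a small absolute constant $c_0$. Put $m=\lfloor1/(20\pi\eta)\rfloor$, $P=m^3$ and
\[
F(w)=1-\frac1H\sum_{j=1}^m\frac{w^j}j,\qquad H=\sum_{j=1}^m\frac1j\ge\frac12\ln\frac1\theta .
\]
Then $|F|\le4$ for $|w|\le1+1/m$, and $|F(e^{iu})|\le1/H$ for $|u|\le1/m$. The partial sums of $\sum_j j^{-1}\sin ju$ are uniformly bounded, so $|\Im F|\le C/H$ for $|w|\le1$.

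Let the period of $\varepsilon^{(w)}$ consist of $P$ bilayers. The $l$th bilayer has two layers of thickness $\pi/2$ with dielectric constants $1\pm\eta F(we^{2\pi il/P})$. For small $c_0$ we have $|\arg\varepsilon^{(w)}|\le\theta/2$ whenever $|w|\le1$. The required crystal is $\varepsilon=e^{i\theta/2}\varepsilon^{(1)}$, with $M=2P\le\theta^{-3}$.

Let $\Delta_w$ be the discriminant of $\varepsilon^{(w)}$. By cyclicity of the trace, it is a power series in $w^P$. Let $\omega=1+\eta v$ with $|v|\le1/2\pi$. For $|w|\le1+1/m$ we have $|\omega^2\varepsilon^{(w)}-1|\le5\eta$, and Gronwall's inequality gives $|\Delta_w|\le e^{5\pi\eta P}\le e^{P/4m}$. By Cauchy's estimates,
\[
|\Delta_w-\Delta_0|\le e^{P/4m}\sum_{j\ge1}e^{-jP/2m}\le1,\qquad|w|\le1 .
\]

At $w=0$ all bilayers are equal. The half-trace of one of them is
\[
-\cosh\gamma=-1-\tfrac12\eta^2(1-\pi^2v^2)+O(\eta^3),
\]
so we can take $\Re\gamma\ge\eta/2$. Thus $|\Delta_0|=|\cosh P\gamma|\ge\sinh(P\eta/2)>2$, and $\varepsilon^{(w)}$ has no Bloch frequency with $|\omega-1|\le\eta/2\pi$.

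The Bloch frequencies of $\varepsilon^{(w)}$ have $|\arg\omega|\le\theta/4$, and $\theta/\eta\to0$ as $\theta\to0$. They therefore avoid the annulus $\bigl||\omega|-1\bigr|\le\eta/8$ for all $w\in[0,1]$. The number $N$ of them inside the annulus is independent of $k$ and $w$. The factor $e^{i\theta/2}$ does not change their moduli, so (\ref{compare}) gives $L_N\ge\eta/5$.

It remains to bound $L_N^0$. Since $\Re\varepsilon=\varepsilon^{(0)}(1+O(\eta))$, the min--max principle places the upper edge of the $N$th lossless gap above $1/2$. The bilayers with $|2\pi l/P|\le1/m$ (indices taken modulo $P$) form a stretch of length $\ell\ge cm^2\ge1/\theta$, on which $\Re\varepsilon=1+O(\theta)$. Take the wave $e^{i\omega x}$, smoothly cut off to this stretch, as a trial function for the self-adjoint lossless problem on the line. It shows that for every $\omega\ge1/4$ the spectrum contains a point within
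\[
C(\theta\omega^2+\omega/\ell+\ell^{-2})\le C\theta\omega^2
\]
of $\omega^2$. Hence $L_N^0\le C\theta$.
\end{proof}

The theorems compare with the numerical observations of Ref.~\cite{MTC} as follows.

\begin{enumerate}
\item No percentage bounds the enlargement, however weak the absorption. At any fixed loss tangent, $g_w$ can rise from arbitrarily near $0$ to arbitrarily near its ceiling $2$.

\item A small loss tangent does not by itself make the effect negligible. The condition $\theta(1+\ln M)\ll\min(1,L^0_N)$ does.

\item Widening and narrowing are not symmetric. The possible narrowing is bounded independently of $M$, whereas the possible widening is not.

\item For loss tangents up to $\tau$, the largest factor by which absorption can multiply $\omega_+/\omega_-$ is $M^{\theta/\pi}(1+\tau^2)^{1/4}$, with $\theta=\arctan\tau$, up to absolute constant factors. Bilayers already attain the dependence $(1+\tau^2)^{1/4}$.
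\end{enumerate}

As in Ref.~\cite{MTC}, these are gaps in $\Re\omega$, and nothing is claimed about reflectivity. Indeed, the identity $R(1-U)\xi=\xi$ shows that $\|R\|\ge1/\beta$ at every eigenvalue of $A$, even when no Bloch frequency is nearby. The crystals of Theorem~\ref{sharp} lie close to degeneracies of high order, and we expect them to be very sensitive to fabrication errors.

\section{Conclusions}

We have determined how much absorption can enlarge a band gap of a periodic layered structure, for every number of layers and every loss angle, up to an additive term $O(\theta)$. The enlargement has a strong-absorption part $\frac12\ln\sec\theta$, which is present already in bilayers, and a collective part $(\theta/\pi)\ln M$, which makes the effect unbounded at any nonzero loss.

The constant in the error term has not been computed, so Theorem~\ref{upper} gives no numerical value for a particular bilayer. The maximum at a prescribed dielectric contrast also remains open, although Theorem~\ref{weak} shows that it is not $O(\theta)$. Material dispersion has not been included.

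\begin{thebibliography}{99}

\bibitem{By} V. P. Bykov, Sov. Phys. JETP {\bf 35}, 269 (1972).

\bibitem{Y} E. Yablonovitch, Phys. Rev. Lett. {\bf 58}, 2059 (1987).

\bibitem{TMC} A. Tip, A. Moroz, and J.-M. Combes, J. Phys. A {\bf 33}, 6223 (2000).

\bibitem{KH} A. A. Krokhin and P. Halevi, Phys. Rev. B {\bf 53}, 1205 (1996).

\bibitem{MTC} A. Moroz, A. Tip, and J.-M. Combes, Synth. Met. {\bf 116}, 481 (2001); arXiv:cond-mat/0004004.

\bibitem{LTM} H. van der Lem, A. Tip, and A. Moroz, J. Opt. Soc. Am. B {\bf 20}, 1334 (2003).

\bibitem{AD} K. Alexopoulos and B. Davies, The effect of singularities and damping on the spectra of photonic crystals, arXiv:2306.12254.

\bibitem{XCR} J. Xu, D. Cui, and A. P. Raman, Quasi-bandgap behavior in non-Hermitian photonic crystals, arXiv:2604.01319.

\bibitem{CT} J.-C. Cuenin and C. Tretter, Non-symmetric perturbations of self-adjoint operators, arXiv:1604.00293.

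\bibitem{Ka} W. Kahan, Proc. Amer. Math. Soc. {\bf 39}, 235 (1973); {\bf 48}, 11 (1975).

\bibitem{Sch} A. Sch\"onhage, Linear Algebra Appl. {\bf 24}, 143 (1979).

\bibitem{MM} A. S. Markus and V. I. Matsaev, Trudy Moskov. Mat. Obshch. {\bf 45}, 133 (1982).

\bibitem{Te} G. Teschl, {\em Jacobi Operators and Completely Integrable Nonlinear Lattices} (AMS, Providence, 2000).

\bibitem{Ti} E. C. Titchmarsh, {\em The Theory of Functions}, 2nd ed. (Oxford University Press, 1939).

\bibitem{GK} F. R. Gantmacher and M. G. Krein, {\em Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea, Providence, 2002).

\bibitem{AT} Yu. Arlinskii and E. Tsekanovskii, Non-self-adjoint Jacobi matrices with rank one imaginary part, arXiv:math/0602033.

\bibitem{Zn} M. Znojil, Maximal couplings in PT-symmetric chain-models with the real spectrum of energies, arXiv:math-ph/0703070.

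\bibitem{YY} C. N. Yang and C. P. Yang, Phys. Rev. {\bf 150}, 321 and 327 (1966); J. Math. Phys. {\bf 10}, 1115 (1969).

\bibitem{Ga} M. G. Gasymov, Funct. Anal. Appl. {\bf 14}, 11 (1980).

\bibitem{HAL} S. A. R. Horsley, M. Artoni, and G. C. La Rocca, Nature Photon. {\bf 9}, 436 (2015).

\bibitem{Ch} W. G. Chambers, Phys. Rev. {\bf 140}, A135 (1965).

\end{thebibliography}
\end{document}
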